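\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\k}{\kappa}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Large-amplitude viscous-dispersive shock profiles]{Spectral stability and instability of large-amplitude viscous-dispersive shock profiles for isentropic fluids of Korteweg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

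\begin{abstract}
Shock profiles of the one-dimensional isentropic Navier--Stokes--Korteweg system with a convex pressure law are studied with no smallness assumption on their amplitude. For an arbitrary nonlinear viscosity $\mu(v)$, it is proved that every profile is spectrally stable when the capillarity is $\k=k\mu^2/v^2$ with $0<k\leq1/4$. When $\k$ is constant, every monotone profile is shown to be spectrally stable, and so are the oscillatory ones in an explicit range if $p'''\leq0$. For general $\mu$ and $\k$, stability is obtained as soon as either the shock or the capillarity is weak, with no structural condition. Some restriction on the coefficients is necessary: for every Lax shock, smooth positive $\mu$ and $\k$ are constructed whose profile is monotone and spectrally unstable.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the isentropic Navier--Stokes--Korteweg (NSK) system in mass coordinates,
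\begin{equation}\label{NSK}
\left\{
\begin{aligned}
v_t-u_x&=0,\\
u_t+p(v)_x&=\Big(\frac{\mu(v)}{v}u_x\Big)_x-\Big(\k(v)v_{xx}+\tfrac12\k'(v)v_x^2\Big)_x,
\end{aligned}
\right.
\end{equation}
for the specific volume $v>0$ and the velocity $u$, with $x\in\R$ and $t>0$. The pressure $p$, the viscosity $\mu$ and the capillarity $\k$ are smooth on $(0,\infty)$, and we assume throughout that
\begin{equation}\label{hyp}
p'<0,\qquad p''>0,\qquad \mu>0,\qquad \k>0.
\end{equation}
The capillary stress goes back to Korteweg, and its thermodynamically consistent form to Dunn and Serrin \cite{DS85}.

A \emph{viscous-dispersive shock profile} is a traveling wave $(V,U)(x-st)$ of \eqref{NSK} whose end states $(V^\pm,U^\pm)$ and speed $s$ form a Lax shock of the $p$-system. Folino, Lattanzio and Plaza \cite{FLP} proved that every Lax shock has a profile, unique up to translation, and that its essential spectrum is stable. They excluded unstable eigenvalues under two further hypotheses: the amplitude is sufficiently small, and
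\begin{equation}\label{struct}
\k p''-\k'p'>0\quad\text{at }V^-.
\end{equation}
Their estimate extends one by Humpherys \cite{Hu09} for constant $\mu$ and $\k$. For that model Humpherys also proved that monotone profiles of any amplitude have no unstable \emph{real} eigenvalues. Non-real eigenvalues of large shocks were examined in \cite{Hu09} numerically.

Weak shocks are by now well understood. Their nonlinear stability was studied in \cite{CHZ15,HKKL25} (see also \cite{ZLY16}), and Han and Kim \cite{HK25} proved it for $\gamma$-law gases with general $\mu$ and $\k$, without \eqref{struct}. Under the frequently used relation
\begin{equation}\label{prop}
\k(v)=k\,\frac{\mu(v)^2}{v^2},\qquad k>0\text{ constant},
\end{equation}
which contains the quantum Navier--Stokes equations, Eun, Kang and Kim \cite{EKK26} obtained a contraction property for large perturbations of weak shocks, for $k\leq 9/100$ and a range of power laws. For spectral results on weak shocks in quantum hydrodynamics, see \cite{FPZ23}. Large shocks are known to be stable when $\k\equiv0$, by the work of Vasseur and Yao \cite{VY16} and of He and Huang \cite{HH20}; see \cite{Hu26} for the ideal gas. For the scalar KdV--Burgers equation, monotone profiles are stable \cite{Pe85}. Oscillatory profiles were treated perturbatively by Khodja \cite{Kh89} and, for that scalar equation, in explicit ranges in \cite{BBHY,CEKS26}. We are not aware of a stability theorem for \eqref{NSK} with $\k>0$ that covers shocks of arbitrary amplitude.

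Here we prove such theorems, for every viscosity $\mu$. Our first result is that under \eqref{prop} with $k\leq1/4$, \emph{every} profile is spectrally stable (Theorem \ref{thA}). The second concerns constant capillarity (Theorem \ref{thB}). In this case every monotone profile is spectrally stable, which rules out the non-real instabilities left open in \cite{Hu09}. If $p'''\leq0$, stability persists for oscillatory profiles as long as a dispersion number, whose threshold for oscillations is $1/4$, does not exceed $1/2$. Third, for general coefficients, we prove stability when the product of the amplitude and the size of the capillarity is small (Theorem \ref{thC}). This contains the stability theorem of \cite{FLP}, removes \eqref{struct} from it, and applies to large shocks as well. Finally, we show that no such statement can hold for all coefficients: every Lax shock has a \emph{monotone and spectrally unstable} profile for suitable smooth positive $\mu$ and $\k$ (Theorem \ref{thD}). All results are spectral; nonlinear stability is not addressed.

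Two reformulations of the eigenvalue problem drive the proofs. One is the transposed problem, whose natural energy is local. The other factors out the translation mode and yields a system in which the slope $V'$ acts only as the reciprocal of a mass density. Both stability estimates were motivated by the effective velocity estimate of \cite{VY16,HH20}. Formally, they reduce to it or to its dual as $\k\to0$.

\subsection*{Plan of the paper}
Section \ref{secprel} collects the properties of the profiles that we need, and Section \ref{seclin} gives the two reformulations. Sections \ref{secA}, \ref{secB} and \ref{secC} prove stability under \eqref{prop}, for constant capillarity and for general coefficients, respectively. The unstable profiles are built in Section \ref{secD}.

\subsection*{Notations}
We set
\[
b(v):=\frac{\mu(v)}{v},\qquad c(v):=\sqrt{-p'(v)},\qquad \beta(v):=\frac{b(v)}{\sqrt{\k(v)}},\qquad c_\pm:=c(V^\pm).
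\]
Functions of $v$ written without argument are evaluated at $V(y)$, where $y=x-st$. On these functions a prime means $d/dv$, and on functions of $y$ it means $d/dy$. The subscripts $y$, $\xi$ and $V$ denote derivatives along the profile. The norm of $L^2(\R;\C)$ is $\|\cdot\|$, and $A\asymp B$ means $C^{-1}B\leq A\leq CB$.

\section{Preliminaries}\label{secprel}

The symmetry $(x,u)\mapsto(-x,-u)$ of \eqref{NSK} exchanges the two families of shocks. We therefore state and prove everything for $2$-shocks, for which
\[
\e:=V^+-V^->0,\qquad c_+<s<c_- .
\]
The profile satisfies $U'=-sV'$ and
\begin{equation}\label{profile}
\k V''+\tfrac12\k'(V')^2+sbV'=g(V),\qquad g(v):=p(V^-)-p(v)-s^2(v-V^-).
\end{equation}
The function $g$ is strictly concave, vanishes at $V^\pm$, and has derivative $c^2-s^2$. By \cite[Theorem 3.5]{FLP}, equation \eqref{profile} has an orbit joining $(V^-,0)$ to $(V^+,0)$, unique up to translation. Both equilibria are hyperbolic, so the convergence is exponential. The first is a saddle, and the orbit leaves it with $V'>0$, because the quadrant $\{V<V^-,\,V'<0\}$ is forward invariant.

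For a compact interval $I\subset(0,\infty)$ we define the \emph{dispersion number}
\begin{equation}\label{delta}
\delta(I):=\Big(1-\frac{c_+^2}{s^2}\Big)\max_{v\in I}\frac{v^2\k(v)}{\mu(v)^2},\qquad \delta:=\delta([V^-,V^+]).
\end{equation}
The point $(V^+,0)$ is a focus exactly when $\delta(\{V^+\})>1/4$, and then the profile oscillates. Where $V'>0$ we write
\[
q:=V',\qquad m:=bq,\qquad E:=\sqrt{\k}\,q,\qquad e:=E^2,\qquad R:=\frac{g(V)}{sE},
\]
and we use either $V$ or the variable $\xi$ given by $d\xi=s\,dy/\sqrt\k$ as a coordinate. Equation \eqref{profile} then reads
\begin{equation}\label{em}
e_V+2sm=2g,
\end{equation}
and, since $\partial_\xi=(E/s)\partial_V$, it implies
\begin{equation}\label{ric}
E_\xi=(R-\beta)E,\qquad R_\xi=\frac{c^2}{s^2}-1-R(R-\beta).
\end{equation}

\begin{lemma}\label{lemmono}
Assume $\delta\leq1/4$ and let $\beta_0:=\min_{[V^-,V^+]}\beta$. Then $V'>0$ and $R>\beta_0/2$ on $\R$, and both $R$ and $V''/V'$ are bounded. As $\xi\to-\infty$, $R$ has a finite limit $R_-$ and $R_\xi\to0$.
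\end{lemma}

\begin{proof}
Let $(-\infty,y_0)$ be the largest half-line on which $V'>0$ and $V<V^+$. At the saddle $V'/(V-V^-)$ has a finite positive limit, and hence so does $R$. By \eqref{ric}, $R_\xi$ has a limit too, which must be zero. Thus $R_-(R_--\beta(V^-))>0$ and $R_->\beta_0$. At a point where $R=\beta_0/2$ we would have
\[
R_\xi>\frac{c_+^2}{s^2}-1+\frac{\beta_0^2}{4}=\beta_0^2\Big(\frac14-\delta\Big)\geq0,
\]
so $R>\beta_0/2$ on $(-\infty,y_0)$. Moreover $R_\xi<0$ when $R$ is large, so $R$ is bounded. Therefore $V'$ lies between two positive multiples of $g(V)$, and neither $V'$ nor $V^+-V$ can vanish at a finite $y_0$. The bound on $V''/V'$ follows from the first equation in \eqref{ric}.
\end{proof}

\section{Linearization and reformulation of the spectral problem}\label{seclin}

\subsection{The linearized operator and its transpose}
In the moving frame, the linearization of \eqref{NSK} at the profile is
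\[
\cL\begin{pmatrix}v\\u\end{pmatrix}:=\begin{pmatrix}sv'+u'\\ su'+(\cA v+bu'-sb_yv)'\end{pmatrix},
\]
where
\[
\cA v:=-(\k v')'+av,\qquad a:=c^2-W,\qquad W:=\k'V''+\tfrac12\k''(V')^2 .
\]
As in \cite{FLP}, its domain is $H^3\times H^2$. We take $H^1\times L^2$ as base space, since $\cL$ maps its domain into it. The eigenvalues are the same as for the base space $L^2\times L^2$ of \cite{FLP}.

\begin{definition}
Let $\Omega:=\{\lambda\in\C:\Re\lambda\geq0,\ \lambda\neq0\}$. The profile is \emph{spectrally stable} if $\sigma(\cL)\cap\Omega=\emptyset$. It is \emph{spectrally unstable} if $\cL$ has an eigenvalue with positive real part.
\end{definition}

Put $D_\pm:=\lambda\pm s\partial_y$. For $\lambda\neq0$, the eigenvalue equation is equivalent to
\begin{equation}\label{scalar}
D_-^2\phi=\big(D_-(b\phi')+\cA\phi'\big)'
\end{equation}
through $\phi=(u+sv)/\lambda$ and $(v,u)=(\phi',D_-\phi)$. Thus $\phi$ is the usual integrated variable \cite{Go86}. The transpose of \eqref{scalar} is
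\begin{equation}\label{transp}
D_+^2\psi=\big(bD_+\psi'+\cA\psi'\big)'.
\end{equation}
We say that a solution \emph{decays} if it tends to zero exponentially, together with its derivatives, at both ends (or at the end specified).

\begin{proposition}\label{propred}
For $\lambda\in\Omega$ the following are equivalent: $\lambda\in\sigma(\cL)$; $\lambda$ is an eigenvalue; \eqref{scalar} has a nontrivial decaying solution; \eqref{transp} has a nontrivial decaying solution. The solutions of \eqref{scalar} that decay at a given end form a two-dimensional space, which has a basis analytic in $\{\Re\lambda>0\}$.
\end{proposition}

\begin{proof}
We first recall the consistent splitting property of \cite[Section 5]{FLP}. The exponents $\nu$ of the limits of \eqref{scalar} at $\pm\infty$ solve
\[
(\lambda-s\nu)^2-b\nu^2(\lambda-s\nu)-c^2\nu^2+\k\nu^4=0,
\]
with coefficients taken at $V^\pm$. If $\nu=0$, then $\lambda=0$. If $\nu\in i\R\setminus\{0\}$, then $\lambda-s\nu$ is a root of a quadratic with positive coefficients, so $\Re\lambda<0$. Hence there are no imaginary exponents for $\lambda$ in the connected set $\Omega$. As $\lambda\to+\infty$ we have $\nu\sim\pm\sqrt{\lambda z}$, where $\k z^2-bz+1=0$ and so $\Re z>0$. Thus two exponents lie on each side of the imaginary axis, at both ends.

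We now use the following standard facts (see \cite{San02,KaPro13}). If $M(y)$ converges exponentially at $\pm\infty$ to hyperbolic matrices with unstable subspaces of equal dimension, then $\partial_y-M:H^1\to L^2$ is Fredholm of index zero. Its kernel and cokernel are given by the exponentially decaying solutions of the system and of its adjoint. The solutions decaying at one end form a space of the same dimension as for the limiting system, with analytic bases over simply connected sets of parameters on which $M$ depends analytically.

For $F\in H^1\times L^2$, the equation $(\lambda-\cL)(v,u)=F$ is a first order system for $(v,u,v',v'')$ with forcing in $L^2$. Its homogeneous part is \eqref{scalar}, up to a constant invertible change of variables. All assertions follow.
\end{proof}

\subsection{Factoring out the translation mode}
Let $\cN w:=\cA w-s^2w-s(bw)'$. Differentiating \eqref{profile} gives $\cN V'=0$, and \eqref{scalar} can be written as
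\begin{equation}\label{defG}
\lambda\phi=G',\qquad G:=2s\phi+b\phi'+\lambda^{-1}\cN\phi'.
\end{equation}

\begin{lemma}\label{lemsys}
Assume that $V'>0$ and that $V''/V'$ is bounded, and let $\lambda\neq0$. With $\alpha:=\phi'/q$ and $T:=e\alpha'/\lambda$, equation \eqref{scalar} is equivalent to the system
\begin{equation}\label{sys}
\phi_V=\alpha,\quad T_V=2s\phi+m\alpha-\frac{sm}{e}T-G,\quad \alpha_V=\frac{\lambda}{q}\,\frac Te,\quad G_V=\frac{\lambda}{q}\,\phi
\end{equation}
on $(V^-,V^+)$. If $\phi$ decays at one end, then $G$, $T/E$ and $E\alpha$ tend to zero exponentially there.
\end{lemma}

\begin{proof}
Since $\cN q=0$, we have
\[
\cN(q\alpha)=-q^{-1}(e\alpha')'-sm\alpha'=-\lambda\Big(T_V+\frac{sm}{e}T\Big).
\]
Inserting this in \eqref{defG} gives \eqref{sys}. The last claim follows from \eqref{defG}, from $E\alpha=\sqrt\k\,\phi'$, and from $\lambda T/E=\sqrt\k\,(\phi''-\phi'q'/q)$.
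\end{proof}

\section{Stability of all shocks for proportional coefficients}\label{secA}

\begin{theorem}\label{thA}
Assume \eqref{hyp} and let $\k=k\mu^2/v^2$ with $0<k\leq1/4$. Then the profile of every Lax shock is monotone and spectrally stable.
\end{theorem}

Here $\beta=k^{-1/2}\geq2$ is constant and $\delta<1/4$, so Lemma \ref{lemmono} applies. With $\Delta(z):=z^2-\beta z+1$, equation \eqref{ric} becomes $R_\xi=c^2/s^2-\Delta(R)$. The weights of our energy are built from a delayed version $\varrho$ of $R$, defined by
\[
\frac1{\varrho(\xi)}:=\int_{-\infty}^{\xi}\exp\Big(-\int_{\eta}^{\xi}R\Big)\,d\eta .
\]
We set $\ell:=\varrho-R$, $d:=\Delta(\varrho)$ and $h:=2\varrho-\beta$. Then
\begin{equation}\label{weights}
(1/\varrho)_\xi+R/\varrho=1,\qquad \varrho_\xi=-\varrho\ell,\qquad d_\xi=-h\varrho\ell .
\end{equation}

\begin{lemma}\label{lemw}
We have $\beta/2<R<\varrho<R_-$, $\ d\geq c_+^2/s^2$, and $0<h\ell<d$.
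\end{lemma}

\begin{proof}
The identity $R_{\xi\xi}=(c^2)_\xi/s^2-(2R-\beta)R_\xi$ and the convexity of $p$ show that $R_{\xi\xi}<0$ wherever $R_\xi\geq0$. If $R_\xi(\xi_0)\geq0$, then $R_\xi$ is positive and decreasing on $(-\infty,\xi_0)$, which contradicts $R_\xi(-\infty)=0$. Hence $R_\xi<0$, and the definition of $\varrho$ gives $R<\varrho<R_-$. As $\Delta$ increases on $[\beta/2,\infty)$, we get $d>\Delta(R)>c^2/s^2$.

Let $F:=d-h\ell=\Delta(R)-\ell^2$. Using $\ell_\xi=-\varrho\ell-R_\xi$ and $R_\xi=c^2/s^2-F-\ell^2$, we find
\[
F_\xi=hR_\xi+2\varrho\ell^2=h\Big(\frac{c^2}{s^2}-F\Big)+\beta\ell^2 .
\]
So $F_\xi>0$ wherever $F=0$. Since $F(-\infty)=c_-^2/s^2>0$, it follows that $F>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $\phi$ be a decaying solution of \eqref{scalar} with $\lambda\in\Omega$. Put $\tau:=T/E$, $J:=G/s$ and $w:=\sqrt\k/s^2$. By \eqref{ric} and $m=\beta E$, system \eqref{sys} becomes
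\begin{equation}\label{sysxi}
\lambda w\phi=J_\xi,\qquad \lambda w\tau=\phi_{\xi\xi}-(R-\beta)\phi_\xi,\qquad J=2\phi+\beta\phi_\xi-\tau_\xi-R\tau .
\end{equation}
Define
\[
r:=\frac{\phi-\varrho\tau}{d},\qquad X:=\phi+r,\qquad Y:=-\varrho r,
\]
so that $\bar X\phi+\bar Y\tau=|\phi|^2+d|r|^2$. By Lemmas \ref{lemsys} and \ref{lemw} and the formula for $J$, the functions $r$ and $r_\xi$ tend to zero exponentially. Multiply the first two equations of \eqref{sysxi} by $\bar X$ and $\bar Y$, add, and integrate by parts:
\begin{equation}\label{enA}
\Re\lambda\int_\R w\big(|\phi|^2+d|r|^2\big)d\xi+\Re\int_\R\Big[\bar X_\xi J+\big(\bar Y_\xi+(R-\beta)\bar Y\big)\phi_\xi\Big]d\xi=0 .
\end{equation}
From $\tau=(\phi-dr)/\varrho$ and \eqref{weights} we obtain
\begin{align*}
J&=\phi+\Big(\beta-\frac1\varrho\Big)\phi_\xi+\frac d\varrho\, r_\xi+(d-h\ell)r,\\
Y_\xi+(R-\beta)Y&=-\varrho r_\xi+(2\varrho\ell+1-d)r .
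\end{align*}
We substitute these in \eqref{enA}. The coefficient of $\Re(\bar r_\xi\phi_\xi)$ is $d/\varrho+\beta-1/\varrho-\varrho=0$. The term $\Re(\bar\phi_\xi\phi)$ integrates to zero. Integration by parts turns $d\,\Re(\bar r_\xi r)$ into $\frac12h\varrho\ell|r|^2$, and $\Re(\bar r_\xi\phi)$ into $-\Re(\bar r\phi_\xi)$. The total coefficient of $\Re(\bar r\phi_\xi)$ is then $(d-h\ell)-1+(2\varrho\ell+1-d)=\beta\ell$. So the second term in \eqref{enA} equals $\int_\R Q\,d\xi$, where
\[
Q:=\Big(\beta-\frac1\varrho\Big)|\phi_\xi|^2+\beta\ell\,\Re(\bar r\phi_\xi)+\frac d\varrho|r_\xi|^2-h\ell\,\Re(\bar r r_\xi)+\frac12h\varrho\ell|r|^2 .
\]
Since $\beta\geq2$, we have $\beta\varrho-1>\beta^2/2-1\geq\beta^2/4$ and $h^2=4d+\beta^2-4\geq4d$. Completing the two squares gives
\[
Q\geq\varrho\ell\Big(\frac h2-\frac{h^2\ell}{4d}-\frac{\beta^2\ell}{4(\beta\varrho-1)}\Big)|r|^2\geq\varrho\ell\Big(\frac h2-\frac{h^2\ell}{4d}-\ell\Big)|r|^2 .
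\]
By Lemma \ref{lemw}, $h^2\ell/(4d)<h/4$ and $\ell<d/h\leq h/4$, so the last bracket is positive. Hence \eqref{enA} forces $r\equiv0$, then $\phi_\xi\equiv0$, and so $\phi\equiv0$. Proposition \ref{propred} concludes the proof.
\end{proof}

\begin{remark}
The quantum Navier--Stokes equations correspond to $\mu=\mu_0/v$ and $\k=\k_0/v^4$, so Theorem \ref{thA} covers all their shocks when $4\k_0\leq\mu_0^2$. For $p=v^{-\gamma}$, condition \eqref{struct} would require $\gamma>3$ even for weak shocks \cite[Remark 6.7]{FLP}. For this pressure, $k\leq1/4$ is exactly the range in which all profiles are monotone, since $c_+/s\to0$ as $V^-\to0$.
\end{remark}

\section{Stability of large shocks for constant capillarity}\label{secB}

\begin{theorem}\label{thB}
Assume \eqref{hyp} and let $\k$ be constant. The profile of a Lax shock of any amplitude is spectrally stable in each of the following cases:
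\begin{itemize}
\item[(a)] $V$ is monotone, as happens when $\delta\leq1/4$;
\item[(b)] $p'''\leq0$ and $\delta([V^-,V^++\e/10])\leq1/2$.
\end{itemize}
\end{theorem}

\subsection{An energy identity for the transposed problem}
In this subsection $\k$ may be variable. Let $\psi$ be a decaying solution of \eqref{transp}, and set $\zeta:=\psi'$ and $\chi:=D_+\psi$. Then
\begin{equation}\label{adj}
D_+\zeta=\chi',\qquad D_+\chi=(b\chi'+\cA\zeta)'.
\end{equation}
Let $d=d(y)$ be any bounded Lipschitz function. Multiply the second equation by $\bar\chi$ and integrate. Write $\cA\zeta=-(\k\zeta')'+d\zeta+(a-d)\zeta$, and use $\chi'=D_+\zeta$ in the terms arising from the first two summands. The real part of the result is
\begin{equation}\label{enB}
\begin{aligned}
&\Re\lambda\int_\R\big(|\chi|^2+\k|\zeta'|^2+d|\zeta|^2\big)dy\\
&\qquad+\int_\R\Big(b|\chi'|^2+(a-d)\Re(\zeta\bar\chi')-\frac s2d'|\zeta|^2\Big)dy=\frac s2\int_\R\k_y|\zeta'|^2dy .
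\end{aligned}
\end{equation}

\begin{lemma}\label{lemcrit}
Suppose that $\k_y\leq0$, and that a bounded Lipschitz function $d\geq0$ satisfies
\begin{equation}\label{crit}
-2sb\,d'\geq(a-d)^2\quad\text{a.e. in }\R,
\end{equation}
with strict inequality on some interval. Then the profile is spectrally stable.
\end{lemma}

\begin{proof}
Let $\lambda\in\Omega$. By \eqref{crit}, the second integrand in \eqref{enB} is a nonnegative form in $(\chi',\zeta)$, and it is positive definite on an interval. Hence $\zeta=0$ on that interval, where \eqref{transp} then reduces to $\lambda^2\psi=0$. By uniqueness for linear differential equations, $\psi\equiv0$. Now apply Proposition \ref{propred}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}\,{\rm(a)}]
For constant $\k$ we have $a=c^2$. Take $d=c^2$, so that $-d'=p''V'\geq0$, with strict inequality on some interval.
\end{proof}

\subsection{Oscillatory profiles}
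Assume now the hypotheses of case (b). Put
\[
N:=s^2-c_+^2,\qquad z:=\frac{V-V^+}{\e},\qquad t:=y\sqrt{N/\k},
\]
and let a dot denote $d/dt$. Equation \eqref{profile} becomes
\begin{equation}\label{osc}
\ddot z+\nu(z)\dot z+f(z)=0,\qquad \nu:=\frac{sb}{\sqrt{\k N}},\quad f:=-\frac{g}{N\e},
\end{equation}
and $\nu\geq\sqrt2$ on $[-1,1/10]$ by hypothesis. We have $f(-1)=f(0)=0$ and $df/dz=1+h$, where $h:=(c_+^2-c^2)/N$. The function $h$ is increasing and concave in $z$, with $h(0)=0$ and $\int_{-1}^0|h|\,dz=1$. Also $z\leq f(z)<0$ on $(-1,0)$. For $d=c_+^2+N\Psi$, condition \eqref{crit} reads
\begin{equation}\label{critosc}
-2\nu\dot\Psi\geq(h+\Psi)^2 .
\end{equation}

By \eqref{osc}, every critical point of $z$ with $z>-1$, $z\neq0$ is a strict local maximum of $|z|$. Thus $z$ increases from $-1$ until its first zero. If there is no zero, case (a) applies. Otherwise let $t_0<t_1<\dots$ be the zeros, which are simple, and let $w_j:=|\dot z(t_j)|$. If $t_j$ is the last zero, we put $t_{j+1}=\infty$ and $w_{j+1}=0$. With $\theta:=|h(-w_0)|/w_0$, concavity gives
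\begin{equation}\label{slope}
|h(z)|\leq\theta|z|\ \text{ for }z\geq-w_0,\qquad |h(z)|\geq\theta|z|\ \text{ for }-1\leq z\leq-w_0 .
\end{equation}
The next lemma shows in particular that $w_0<1$, so $\theta$ is well defined.

\begin{lemma}\label{lemtail}
We have $w_0<0.095$ and $\theta<2.02$. On $[t_0,\infty)$, the function $A:=\big(\dot z^2+2\int_0^zf\big)^{1/2}$ is nonincreasing, $|z|\leq w_0$, $|z|\leq1.04A$, and $\int_{t_0}^\infty A\,dt<0.28$.
\end{lemma}

\begin{proof}
Consider an arc on which $|z|$ decreases from rest at $L$ to $0$, with $\nu\geq\sqrt2$ and $|f|\leq\omega^2|z|$ for some $\omega\geq1$. As a function of the distance $x$ traveled, the speed $w$ satisfies
\[
\tfrac12(w^2)_x\leq\omega^2(L-x)-\sqrt2\,w,\qquad w(0)=0.
\]
The right-hand side decreases in $w$. So $w$ is at most the speed of the linear oscillator $\ddot z+\sqrt2\dot z+\omega^2z=0$ released from the same point, for which equality holds. Solving the latter, we bound the arrival speed by
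\begin{equation}\label{arrival}
\omega L\exp\big(-(\pi-\vartheta)\cot\vartheta\big),\qquad \vartheta:=\arccos\frac1{\sqrt2\,\omega}.
\end{equation}
On $(-\infty,t_0]$ we may take $L=\omega=1$, so $w_0\leq\exp(-3\pi/4)<0.095$. Then \eqref{slope} gives $1\geq\theta(1-w_0^2)/2$, whence $\theta<2.02$.

Suppose that $w_j\leq w_0$. After $t_j$, and as long as $|z|$ increases and stays below $1/10$, integration of \eqref{osc} gives $|\dot z|\leq w_j-\sqrt2|z|$. So $|z|$ rises to a maximum $L_j\leq w_j/\sqrt2<0.068$, and then decreases until $t_{j+1}$. On this interval \eqref{slope} yields
\begin{equation}\label{almostlin}
|f(z)-z|\leq\tfrac12\theta z^2\leq0.07|z| .
\end{equation}
For $\omega^2=1.07$ we have $\omega<1.04$, $\vartheta<0.83$ and $\cot\vartheta>0.93$. Hence \eqref{arrival} gives $w_{j+1}\leq0.13L_j\leq w_j/10$. By induction these bounds hold for all $j$.

Next, $(A^2)^{\displaystyle\cdot}=-2\nu\dot z^2\leq0$. From \eqref{almostlin} we get $|z|\leq1.04A$ and $A\leq|\dot z|+1.12|f|$. Over $(t_j,t_{j+1})$ the integral of $|\dot z|$ is $2L_j$. The integral of $|f|$ is $w_j+w_{j+1}$, by \eqref{osc}, because that of $\nu(z)\dot z$ vanishes. Summing over $j$,
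\[
\int_{t_0}^\infty A\,dt\leq\Big(\sqrt2\cdot\frac{10}9+1.12\cdot\frac{11}9\Big)w_0<0.28 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}\,{\rm(b)}]
We construct $\Psi$ from right to left. On $[t_0,\infty)$ let $H:=1.04\,\theta A$. This function is nonincreasing, $|h|\leq H$, and $\sqrt2\int_{t_0}^\infty H\,dt<0.84$. Therefore
\[
\Psi(t):=\sqrt2\int_t^\infty H^2\leq0.84\,H(t),
\]
and $-2\nu\dot\Psi\geq4H^2\geq(h+\Psi)^2$. Moreover $\Psi_0:=\Psi(t_0)\leq0.88\,\theta w_0<0.17$.

On $[t_0-1,t_0]$ continue $\Psi$ as the solution of $-2\sqrt2\,\dot\Psi=\Psi^2$. There
\[
0<\Psi\leq\frac{\Psi_0}{1-\Psi_0/(2\sqrt2)}\leq\frac{\Psi_0}{0.93}<\theta w_0 .
\]
On the same interval,
\[
\dot z(t)=w_0+\int_t^{t_0}(\nu\dot z+f)\geq w_0+\sqrt2|z(t)|-|z(t)|\geq w_0 .
\]
Thus $z(t_0-1)\leq-w_0$, and $h+\Psi<0$ at $t_0-1$ by \eqref{slope}. Since $h+\Psi>0$ at $t_0$, this function has a largest zero $t_*$ in $(t_0-1,t_0)$. On $[t_*,t_0]$ we have $0\leq h+\Psi\leq\Psi$, so \eqref{critosc} holds.

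For $t<t_*$ redefine $\Psi:=-h$. Then \eqref{critosc} holds strictly there, because $\dot z>0$. The resulting $\Psi$ is nonnegative, bounded and Lipschitz, and Lemma \ref{lemcrit} applies.
\end{proof}

\begin{remark}
Take $p=v^{-\gamma}$ with $\mu$ and $\k$ constant, as in \cite{Hu09}. The profile oscillates exactly when $\delta>1/4$, and $\delta([V^-,V^++\e/10])\leq1.21\,\delta$. So every profile with $\delta\leq0.41$ is stable, whatever its Mach number. For KdV--Burgers, the analogue of $1/4<\delta<1/2$ is the range in which \cite{CEKS26} proves $L^2$-contraction. That proof also rests on the geometric decay of successive oscillations.
\end{remark}

\section{Stability for general coefficients}\label{secC}

\begin{theorem}\label{thC}
Let $p$, $\mu$ and $\k_0$ satisfy \eqref{hyp}, and let $K\subset(0,\infty)$ be a compact interval. There is $\eta_0>0$ with the following property. For every $k>0$ and every Lax shock with $V^\pm\in K$, the profile with capillarity $\k=k\k_0$ is spectrally stable provided that
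\[
\delta\leq\tfrac14\qquad\text{and}\qquad\delta\e\leq\eta_0 .
\]
In particular, it is spectrally stable whenever $k\e$ is sufficiently small.
\end{theorem}

\begin{remark}
The case $k=1$ gives the stability of all sufficiently weak shocks without \eqref{struct}. For $\gamma$-law gases this is the spectral counterpart of the nonlinear result in \cite{HK25}. The case of small $k$ covers any given large shock.
\end{remark}

In this section constants depend only on $p$, $\mu$, $\k_0$ and $K$, and we write $\eta:=\delta\e$.

\begin{lemma}\label{lembounds}
We have $\delta\asymp k\e$. If $\delta\leq1/4$ and $\eta\leq1$, then
\[
0<q\leq C\e^2,\qquad kq+|W|\leq C\eta,\qquad |q'|+|W|+|W'|\leq Cq .
\]
\end{lemma}

\begin{proof}
By \eqref{hyp}, $s\asymp1$ and $s^2-c_+^2\asymp\e$. On $[V^-,V^+]$ we also have $|c^2-s^2|\leq C\e$, $g\leq C\e^2$, $\beta\asymp k^{-1/2}$ and $|\beta'|\leq Ck^{-1/2}$. Hence $\delta\asymp k\e$. Lemma \ref{lemmono} gives $R\geq C^{-1}k^{-1/2}$, so $q=g/(s\sqrt\k R)\leq C\e^2$ and $kq\leq C\eta$.

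By \eqref{ric}, the bounded function $P:=R-\beta$ solves
\[
P_\xi+RP=\frac{c^2}{s^2}-1-\frac{\beta'E}{s}=O(\e),
\]
so $|P|\leq C\sqrt k\,\e$. Since $(\sqrt\k\,q)'=sPq$, we deduce $|q'|\leq C\e q$. Therefore $|W|\leq Ck\e q$, which is bounded both by $Cq$ and by $C\eta$. Finally, $\cN q=0$ gives $k|q''|\leq Cq$, and $W'=\k'q''+2\k''qq'+\frac12\k'''q^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $\psi$ be a decaying solution of \eqref{transp} with $\lambda\in\Omega$, let $\zeta$ and $\chi$ be as in \eqref{adj}, and put
\[
\cI:=\Re\lambda\,\big(\|\chi\|^2+\|\zeta\|^2\big)+\|\chi'\|^2+\int_\R q|\zeta|^2dy .
\]
Use \eqref{enB} with $d=c^2$. Then $-d'=p''q$, $(a-d)^2=W^2\leq C\eta q$ and $|\k_y|\leq C\eta$. For small $\eta$ we obtain
\begin{equation}\label{I1}
\cI\leq C\eta\|\zeta'\|^2 .
\end{equation}

To bound $\zeta'$ we use a compensating multiplier in the manner of Shizuta and Kawashima \cite{SK85}. Let $\omega:=\zeta/b$, and note that $(1/b)_y$, $(1/b)_{yy}$ and $a'$ are $O(q)$, while $a\geq C^{-1}$ for small $\eta$. Multiply the second equation of \eqref{adj} by $\bar\omega'$ and integrate. Since $D_+\omega=\chi'/b+s(1/b)_y\zeta$, the left-hand side gives
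\[
\Re\int_\R(D_+\chi)\bar\omega'=2\Re\lambda\,\Re\int_\R\chi\bar\omega'+\Re\int_\R\chi'\,\overline{D_+\omega}\leq\Re\lambda\|\zeta'\|^2+C\cI .
\]
For the viscous term we use $\chi''=D_+\zeta'$:
\begin{align*}
\Re\int_\R(b\chi')'\bar\omega'&=\Re\lambda\|\zeta'\|^2+\Re\int_\R\chi'\Big(\frac{b_y}{b}\bar\zeta'-b\big((1/b)_y\bar\zeta\big)'\Big)\\
&\geq\Re\lambda\|\zeta'\|^2-C\cI^{1/2}\|\zeta'\|-C\cI .
\end{align*}
By Young's inequality, the two terms coming from $\cA$ satisfy
\begin{align*}
\Re\int_\R(a\zeta)'\bar\omega'&\geq C^{-1}\|\zeta'\|^2-C\cI,\\
\Re\int_\R(\k\zeta')'\bar\omega''&\geq-Ck\int_\R q^2\big(|\zeta'|^2+|\zeta|^2\big)\geq-C\eta\|\zeta'\|^2-C\cI .
\end{align*}
In the last line, the products containing $\zeta''$ are absorbed by $\int\k|\zeta''|^2/b$. Altogether $\|\zeta'\|^2\leq C\cI$ for small $\eta$. By \eqref{I1}, $\cI\leq C\eta\,\cI$, so $\cI=0$ if $\eta_0$ is small enough. Hence $\zeta\equiv0$ and $\psi\equiv0$.
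\end{proof}

\section{Monotone profiles that are unstable}\label{secD}

\begin{theorem}\label{thD}
For every smooth pressure with $p'<0<p''$ and every Lax shock, there exist smooth positive functions $\mu$ and $\k$ on $(0,\infty)$ for which the profile is strictly monotone and $\cL$ has a non-real eigenvalue with positive real part.
\end{theorem}

The idea is to prescribe $e$, $m$ and $q$ as functions of $V$, and to recover the coefficients from
\begin{equation}\label{recover}
\k=e/q^2,\qquad \mu=Vm/q .
\end{equation}
The profile equation \eqref{em} does not involve $q$. So $dV/q$ is a free mass distribution in \eqref{sys}, and we concentrate it at finitely many points, as for a loaded string.

Accordingly, we allow $dV/q$ in \eqref{sys} to be replaced by a finite sum $d\varpi$ of point masses. Between them, $\alpha$ and $G$ are constant. Across a mass $M$ at $V$, the vector $(\phi,T,\alpha,G)^\top$ is multiplied by $I+\lambda M\mathsf A(V)$, where
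\[
\mathsf A:=\begin{pmatrix}0&0\\ \mathsf B&0\end{pmatrix},\qquad \mathsf B:=\begin{pmatrix}0&1/e\\1&0\end{pmatrix}.
\]
For smooth and for atomic distributions alike, a direct computation from \eqref{sys} gives
\begin{equation}\label{flux}
d\big[\Re(\bar\phi G+\bar T\alpha)-s|\phi|^2\big]=\Re\lambda\Big(|\phi|^2+\frac{|T|^2}{e}\Big)d\varpi-m\,\Theta\,dV,
\end{equation}
where $\Theta:=s\,\Re(\bar\alpha T)/e-|\alpha|^2$. Viscosity is therefore destabilizing where $\Theta>0$. We write $\Gamma(V):=2\int_{V^-}^Vg$.

\begin{lemma}\label{lemdisc}
There exist points $x_0<\dots<x_4$ in $(V^-,V^+)$, positive masses at $x_1,x_2,x_3$, and a smooth function $m>0$ on $[x_0,x_4]$ with the following properties. The function
\begin{equation}\label{edef}
e:=\Gamma-\tfrac12\Gamma(x_0)-2s\int_{x_0}^Vm
\end{equation}
is positive on $[x_0,x_4]$. System \eqref{sys} with these masses, and with $\phi=T=0$ at $x_0$ and $x_4$, has finitely many eigenvalues, one of which is non-real with positive real part.
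\end{lemma}

\begin{proof}
Fix $x_3<x_4$ in $(V^-,V^+)$, and for small $\ell>0$ put
\[
x_0=V^-+\ell,\qquad x_1=V^-+3\ell,\qquad x_2=V^-+4\ell,\qquad \ell_j:=x_j-x_{j-1}.
\]
Since $\Gamma(x_2)=O(\ell^2)$, we can fix $\ell$ so that $\Gamma(x_2)\leq s^2\ell\ell_3/4$. Place masses $M_1=M_2=M$ and $M_3=1$ at $x_1,x_2,x_3$. Let $\phi_j$, $T_j$ and $e_j$ denote values at $x_j$.

On $(x_{j-1},x_j)$, the constant values $\alpha_j$ and $G_j$ of $\alpha$ and $G$ are determined linearly by the end values of $(\phi,T)$, through the first two equations of \eqref{sys}. The boundary value problem thus reduces to
\begin{equation}\label{matrix}
\lambda M_j\phi_j=G_{j+1}-G_j,\qquad \lambda M_jT_j=e_j(\alpha_{j+1}-\alpha_j),\qquad j=1,2,3 .
\end{equation}
This is the eigenvalue problem of a $6\times6$ matrix that depends continuously on $m$.

First take $m=0$. Then
\[
\alpha_j=\frac{\phi_j-\phi_{j-1}}{\ell_j},\qquad G_j=s(\phi_j+\phi_{j-1})-\frac{T_j-T_{j-1}}{\ell_j}.
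\]
As $M\to\infty$, the rows with $j=1,2$ tend to zero. The diagonal block for $j=3$ is $\lambda\phi_3=LT_3$, $\lambda T_3=-e_3L\phi_3$, with $L:=1/\ell_3+1/\ell_4$. So for large $M$ there is a simple eigenvalue $\lambda\to iL\sqrt{e_3}$. Its eigenvector satisfies $\phi_3=1$ and $T_3\to i\sqrt{e_3}$, and the other components tend to zero.

The equations for $j=2$ give $\lambda M\phi_2\to s-i\sqrt{e_3}/\ell_3$ and $\lambda MT_2\to e_2/\ell_3$. Hence
\[
\frac{T_2}{\phi_2}\to w:=\frac{e_2}{s\ell_3-i\sqrt{e_3}},\qquad |w|\leq\frac{\Gamma(x_2)}{s\ell_3}\leq\frac{s\ell}4 .
\]
The equations for $j=1$ show first that $(\phi_1,T_1)=O(|\phi_2|/M)$, and then that
\[
\lambda M\frac{\phi_1}{\phi_2}\to s-\frac w\ell,\qquad \lambda M\frac{T_1}{\phi_2}\to\frac{e_1}{\ell}.
\]
Since $\alpha_1=\phi_1/(2\ell)$, we conclude that $\alpha_1\neq0$ for large $M$ and
\[
\Re\frac{sT_1}{e_1\alpha_1}\to\Re\frac{2}{1-w/(s\ell)}\geq\frac85>1 .
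\]
Fix $M$ large. Then $\lambda$ is simple and non-real, and $\Theta>0$ just to the left of $x_1$.

Choose a smooth $m_1>0$ on $[x_0,x_4]$ with $\int m_1\Theta\,dV>0$, and take $m=\epsilon m_1$. For small $\epsilon>0$ the function \eqref{edef} is positive. The simple eigenvalue and its eigenfunction depend continuously on $\epsilon$, so $\lambda$ stays non-real and $\int m\Theta\,dV>0$. Integrating \eqref{flux} over $[x_0,x_4]$ gives $\Re\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
Fix the data of Lemma \ref{lemdisc}, and call $\lambda_0$ the unstable eigenvalue.

\emph{Step 1: admissible coefficients.}
The profile for $\k=1$ and $\mu=2v$ is monotone, by Lemma \ref{lemmono}. Let $q_*$ and $e_*$ be its functions $q$ and $e$. By \eqref{em}, $S_*:=\Gamma-e_*$ increases from $0$ to $\Gamma(V^+)$, and $S_*<\Gamma$ on $(V^-,V^+)$. On $[x_0,x_4]$, the function $S:=\Gamma-e$ satisfies $S_V>0$ and $0<S<\Gamma$. Because $\Gamma$ is increasing, $S$ extends smoothly to $(V^-,V^+)$ with $S_V>0$, $S<\Gamma$, and $S=S_*$ near $V^\pm$. This extends $e=\Gamma-S$ and $m=S_V/(2s)$ to positive functions satisfying \eqref{em}.

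Call $q$ \emph{admissible} if it is smooth and positive on $(V^-,V^+)$ and equals $q_*$ outside $(x_0,x_4)$. For such $q$, the coefficients \eqref{recover} are $\k=1$ and $\mu=2v$ near $V^\pm$, and we extend them to $(0,\infty)$ by these formulas. They are smooth and positive, and their profile is the solution of $V'=q(V)$. It satisfies the hypotheses of Lemma \ref{lemsys}.

\emph{Step 2: the outer problems.}
For $\Re\lambda>0$, take analytic bases of the solutions decaying at $-\infty$ and at $+\infty$. Let $Z_-(\lambda)$ and $Z_+(\lambda)$ be the $4\times2$ matrices of the corresponding values of $(\phi,T,\alpha,G)$ at $x_0$ and at $x_4$, respectively. They can be chosen independently of the admissible $q$. If $\Phi(\lambda)$ is the transfer matrix of \eqref{sys} across $[x_0,x_4]$, then $\lambda$ is an eigenvalue of $\cL$ exactly when
\begin{equation}\label{evans}
\det\big(\Phi(\lambda)Z_-(\lambda),\,Z_+(\lambda)\big)=0 .
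\end{equation}

Let $Y_\pm$ be the upper $2\times2$ blocks of $Z_\pm$. We claim that $\det Y_\pm\not\equiv0$. If $\det Y_-(\lambda)=0$, there is a nontrivial solution decaying at $-\infty$ with $\phi=T=0$ at $x_0$. Integrate \eqref{flux} over $(V^-,x_0)$, with $d\varpi=dV/q$. The boundary terms vanish by Lemma \ref{lemsys}, and
\[
m\Theta\leq\frac{s^2m|T|^2}{4e^2}=\frac{s^2b}{4\k}\,\frac{|T|^2}{eq}.
\]
Hence $\Re\lambda\leq\max_{[V^-,x_0]}s^2b/(4\k)$. The same argument applies to $Y_+$, and the claim follows.

\emph{Step 3: heavy masses at $x_0$ and $x_4$.}
Let $\Phi_0$ be the transfer matrix for the three masses of Lemma \ref{lemdisc}, and let $\Phi_{12}$ be its upper right $2\times2$ block. The zeros of $\det\Phi_{12}$ are the eigenvalues of \eqref{matrix}. Add a mass $M_*$ at each of $x_0$ and $x_4$. Since $\mathsf A^2=0$, the determinant in \eqref{evans} becomes
\[
\mathcal{E}(\lambda):=\det\Big(\Phi_0\big(I+\lambda M_*\mathsf A(x_0)\big)Z_-,\ \big(I-\lambda M_*\mathsf A(x_4)\big)Z_+\Big).
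\]
As $M_*\to\infty$, locally uniformly in $\{\Re\lambda>0\}$,
\[
M_*^{-4}\mathcal{E}(\lambda)\to\lambda^4\det\Phi_{12}\,\det\big(\mathsf B(x_0)Y_-\big)\det\big(\mathsf B(x_4)Y_+\big).
\]
The limit vanishes at $\lambda_0$, and it is not identically zero by Step 2. By Hurwitz's theorem we can fix $M_*$ so that $\mathcal{E}$ has an isolated non-real zero $\lambda_1$ with $\Re\lambda_1>0$.

\emph{Step 4: smoothing.}
Choose intervals $I_{j,n}\subset[x_0,x_4]$ shrinking to $x_j$, for $0\leq j\leq4$. Choose admissible functions $q_n$ such that the integral of $1/q_n$ over $I_{j,n}$ tends to the mass at $x_j$, while its integral over the rest of $[x_0,x_4]$ tends to zero. Expand the transfer matrices in iterated integrals. Since $\mathsf A(V)\mathsf A(\widetilde V)=0$ for all $V$ and $\widetilde V$, the transfer matrix across $I_{j,n}$ tends to the jump matrix at $x_j$. Those across the remaining intervals tend to the massless ones. The convergence is locally uniform in $\lambda$.

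Thus the determinants \eqref{evans} for $q_n$ converge locally uniformly to $\mathcal{E}$. By Hurwitz's theorem again, for large $n$ they have a non-real zero near $\lambda_1$ with positive real part. The coefficients \eqref{recover} with $q=q_n$ have the required properties.
\end{proof}

\begin{remark}
Theorem \ref{thD} applies to arbitrarily weak shocks. So the amplitude threshold for stability must depend on the coefficients, even among monotone profiles. The coefficients constructed above vary sharply with $v$. We do not know whether all monotone profiles are stable when $\mu$ and $\k$ are arbitrary powers of $v$. The strongly oscillatory regime also remains open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBHY}
{\sc B.~Barker, J.~C. Bronski, V.~M. Hur, and Z.~Yang}, {\em Asymptotic stability of sharp fronts: analysis and rigorous computation}, J. Differ. Equ. (2025).

\bibitem{CEKS26}
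{\sc G.~Chen, N.~Eun, M.-J. Kang, and Y.~Shen}, {\em Uniform stability of oscillatory shocks for KdV-Burgers equation}, arXiv:2602.22652.

\bibitem{CHZ15}
{\sc Z.~Chen, L.~He, and H.~Zhao}, {\em Nonlinear stability of traveling wave solutions for the compressible fluid models of Korteweg type}, J. Math. Anal. Appl. \textbf{422} (2015), pp.~1213--1234.

\bibitem{DS85}
{\sc J.~E. Dunn and J.~Serrin}, {\em On the thermomechanics of interstitial working}, Arch. Ration. Mech. Anal. \textbf{88} (1985), pp.~95--133.

\bibitem{EKK26}
{\sc N.~Eun, M.-J. Kang, and J.~Kim}, {\em Contraction of viscous-dispersive shocks: zero viscosity-capillarity limits}, arXiv:2602.13788.

\bibitem{FLP}
{\sc R.~Folino, C.~Lattanzio, and R.~G. Plaza}, {\em Existence and spectral stability analysis of viscous-dispersive shock profiles for isentropic compressible fluids of Korteweg type}, arXiv:2507.00374.

\bibitem{FPZ23}
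{\sc R.~Folino, R.~G. Plaza, and D.~Zhelyazov}, {\em Spectral stability of weak dispersive shock profiles for quantum hydrodynamics with nonlinear viscosity}, J. Differ. Equ. \textbf{359} (2023), pp.~330--364.

\bibitem{Go86}
{\sc J.~Goodman}, {\em Nonlinear asymptotic stability of viscous shock profiles for conservation laws}, Arch. Ration. Mech. Anal. \textbf{95} (1986), pp.~325--344.

\bibitem{HKKL25}
{\sc S.~Han, M.-J. Kang, J.~Kim, and H.~Lee}, {\em Long-time behavior towards viscous-dispersive shock for Navier-Stokes equations of Korteweg type}, J. Differ. Equ. \textbf{426} (2025), pp.~317--387.

\bibitem{HK25}
{\sc S.~Han and J.~Kim}, {\em Time-asymptotic stability of composite wave for the one-dimensional compressible fluid of Korteweg type}, arXiv:2502.01063.

\bibitem{HH20}
{\sc L.~He and F.~Huang}, {\em Nonlinear stability of large amplitude viscous shock wave for general viscous gas}, J. Differ. Equ. \textbf{269} (2020); arXiv:1910.08939.

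\bibitem{Hu09}
{\sc J.~Humpherys}, {\em On the shock wave spectrum for isentropic gas dynamics with capillarity}, J. Differ. Equ. \textbf{246} (2009), pp.~2938--2957.

\bibitem{Hu26}
{\sc J.~Humpherys}, {\em Spectral stability for strong ideal-gas shock layers}, arXiv:2610.22660.

\bibitem{KaPro13}
{\sc T.~Kapitula and K.~Promislow}, {\em Spectral and dynamical stability of nonlinear waves}, vol.~185 of Applied Mathematical Sciences, Springer, New York, 2013.

\bibitem{Kh89}
{\sc M.~Khodja}, {\em Nonlinear stability of oscillatory traveling waves for some systems of hyperbolic conservation laws}, PhD thesis, University of Michigan, 1989.

\bibitem{Pe85}
{\sc R.~L. Pego}, {\em Remarks on the stability of shock profiles for conservation laws with dissipation}, Trans. Amer. Math. Soc. \textbf{291} (1985), pp.~353--361.

\bibitem{San02}
{\sc B.~Sandstede}, {\em Stability of travelling waves}, in Handbook of dynamical systems, Vol.~2, North-Holland, Amsterdam, 2002, pp.~983--1055.

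\bibitem{SK85}
{\sc Y.~Shizuta and S.~Kawashima}, {\em Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation}, Hokkaido Math. J. \textbf{14} (1985), pp.~249--275.

\bibitem{VY16}
{\sc A.~F. Vasseur and L.~Yao}, {\em Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier-Stokes equations with density dependent viscous coefficient}, Commun. Math. Sci. \textbf{14} (2016), pp.~2215--2228.

\bibitem{ZLY16}
{\sc W.~Zhang, X.~Li, and Y.~Yong}, {\em Asymptotic stability of monotone increasing traveling wave solutions for viscous compressible fluid equations with capillarity term}, J. Math. Anal. Appl. \textbf{434} (2016), pp.~401--412.

\end{thebibliography}

\end{document}
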